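\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\md}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp asymptotic stability of critical Fisher-KPP fronts\\ in periodic and homogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that localized perturbations of any size of a critical Fisher-KPP front in an $n$-dimensional periodic medium decay at the rate $t^{-(n+2)/2}$. We identify their asymptotic profile and prove that the rate is attained. For the homogeneous equation on the line, we also determine exactly which front-like data converge to the critical front at Gallay's rate $t^{-3/2}$, or at any prescribed slower algebraic rate. The proofs rest on pointwise bounds for a Green's function in which the whole nonlinearity is treated as an absorbing potential.
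\end{abstract}

\section{Introduction}

This paper concerns the convergence to critical fronts in the parabolic equation
\begin{equation}\label{kpp}
u_t=\cA u+f(x,u),\qquad \cA u:=\nabla\cdot(A(x)\nabla u)+b(x)\cdot\nabla u,\qquad t>0,\quad x\in\R^n,
\end{equation}
where $n\geq1$ and all coefficients are $\mathbb{Z}^n$-periodic in $x$. The matrix $A$ is symmetric and positive definite, $A$ and $b$ are smooth, and $f\in C^2(\R^n\times[0,1])$ is positive for $0<u<1$ with
\begin{equation}\label{hypf}
f(x,0)=f(x,1)=0,\qquad f_u(x,1)<0<r(x):=f_u(x,0),\qquad f_u(x,u)\leq r(x).
\end{equation}
We call $u_t=u_{xx}+f(u)$ the \emph{classical case}.

For $\xi\in\R^n$, let $k(\xi)$ be the principal eigenvalue defined by $(\cA+r)(e^{-\xi\cdot x}\varphi_\xi)=k(\xi)e^{-\xi\cdot x}\varphi_\xi$, with $\varphi_\xi>0$ periodic of mean one. Fix a unit vector $\be$. The critical speed is $c_*=\min_{\lambda>0}k(\lambda\be)/\lambda$. We write $\gamma_*$ for the minimizer, $\varphi=\varphi_{\gamma_*\be}$, and $z=x\cdot\be-c_*t$. A \emph{critical front} is a solution $U(t,x)=q_*(z,x)$ of \eqref{kpp}, with $c_*>0$, whose profile $0<q_*<1$ is continuous, periodic in $x$, and satisfies
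\begin{equation}\label{tail}
q_*(z,x)\underset{z\to-\infty}{\longrightarrow}1,\qquad q_*(z,x)\underset{z\to+\infty}{\sim}a_*ze^{-\gamma_*z}\varphi(x)
\end{equation}
uniformly in $x$, for some $a_*>0$. Such a front exists if $b=0$, or if $b$ is divergence free with mean zero; see \cite{BH02} for existence and \cite[Theorem 1.3]{hamel08} for the tail. For other drifts its existence is our standing assumption. Allowing them covers $u_t=\nabla\cdot(A\nabla u)+u(r(x)-u)$ with a smooth sign-changing $r$ and an unstable zero state \cite{BHR05,hamel08}, after division by the positive steady state.

In the classical case, stability of supercritical fronts goes back to Sattinger \cite{sattinger}, and that of the critical front to \cite{kirchgassner92,bricmont92,eckmann94}. Gallay \cite{gallay94} found the rate $t^{-3/2}$ and the asymptotic profile of small localized perturbations. Faye and Holzer \cite{FH19} recovered the rate by pointwise semigroup methods. Avery and Scheel \cite{AS21} extended the theory to equations of any order and obtained slower rates for small, less localized data. Recently Tang, Wang and Wu \cite{TWW26}, working with a logistic nonlinearity in a one-dimensional shifting environment, proved the $t^{-3/2}$ upper bound without smallness, for data above a positive multiple of the front. In periodic media, Hamel and Roques \cite{HR11} proved convergence to the critical front without a rate. The best rate known to us is $t^{-n/2}$, due to Mei, Ou and Zhao \cite{MOZ}.

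The main obstacle in a periodic medium is that the front is not stationary in any frame. For an irrational direction $\be$ it is not even time-periodic in the frame moving with velocity $c_*\be$. The classical rate is explained by the absence of a zero of the Evans function \cite{sandstede04,FH19}, and that tool is not available here. We therefore work in the time domain, in four steps.
\begin{itemize}
\item Write the weighted perturbation $p$ as the solution of a linear equation $p_t=\cL p-Wp$, where $\cL$ is a periodic diffusion operator. The potential $W$ depends on $u$, but it is always nonnegative, and uniformly positive behind the front.
\item Use one family of barriers to show that the Green's function of every such equation obeys
\[
\bG(t,x;0,y)\leq C\,(1+z_+)\,(1+(y\cdot\be)_+)\,t^{-(n+2)/2}.
\]
\item Compare the evolution with a homogenized Dirichlet problem in the half-space $z>0$, and deduce that $p$ approaches a Gaussian dipole.
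\item Match the dipole with the neutral mode $U_t$, and carry the estimates into the wake.
\end{itemize}
The homogenized problem involves the vector $\bw$, the matrix $D$ and the Gaussian $\Gamma$ given by
\[
\bw=\nabla k(\gamma_*\be),\qquad D=\tfrac12\nabla^2k(\gamma_*\be),\qquad \Gamma(\eta)=e^{-\eta\cdot D^{-1}\eta/4}.
\]
The definition of $\gamma_*$ gives $\bw\cdot\be=c_*$, and $D$ is positive definite by Lemma~\ref{lem:corr}.

We call a measurable $u_0:\R^n\to[0,1]$ \emph{front-like} if $u_0\geq\delta_0$ on $\{x\cdot\be\leq-1/\delta_0\}$ for some $\delta_0>0$. Let $u$ be the solution of \eqref{kpp} with datum $u_0$, and set
\[
v=u-U,\qquad v_0=v(0,\cdot),\qquad N=\frac{n+2}{2},\qquad 
\cM=\int_{\R^n}\big(1+(x\cdot\be)_+\big)e^{\gamma_*x\cdot\be}|v_0(x)|\,\md x .
\]

\begin{thm}\label{thm1}
Let $u_0$ be front-like.
\begin{itemize}
\item[(i)] If $\cM<\infty$, then
\[
\left\|\frac{v(t,\cdot)}{U(t,\cdot)}\right\|_{L^\infty}\leq \frac{C\,(\cM+\|v_0\|_{L^\infty})}{t^{N}},\qquad t\geq1,
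\]
where $C$ depends on $u_0$ only through $\delta_0$ and an upper bound for $\cM$.
\item[(ii)] If $\cM<\infty$, there is $\alpha\in\R$ such that
\[
\lim_{t\to\infty}\ \sup_{x\in\R^n}\ \frac{1}{U(t,x)}\left|t^Nv(t,x)-\alpha\,\Gamma\Big(\frac{x-\bw t}{\sqrt t}\Big)U_t(t,x)\right|=0 .
\]
\item[(iii)] Suppose that $v_0$ has one sign. If $0<\cM<\infty$, then $\alpha\neq0$ and $\liminf_{t\to\infty}t^N\|v(t)\|_{L^\infty}>0$. If the integral defining $\cM$ diverges over $\{x\cdot\be>0\}$, then $t^N\|v(t)\|_{L^\infty}\to\infty$.
\end{itemize}
\end{thm}

Thus the rate is optimal, and for perturbations of one sign so is the localization required ahead of the front. When $v_0$ changes sign, cancellation can take the place of localization. In the classical case we describe this completely.

\begin{thm}\label{thm2}
In the classical case, with $\be=1$, let $u_0$ be front-like and define
\[
I(t)=\frac{1}{2\sqrt\pi\,t^{3/2}}\int_0^\infty y\,e^{\gamma_*y}\,v_0(y)\,e^{-y^2/4t}\,\md y .
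\]
Then for every $0<\sigma\leq3/2$, as $t\to\infty$,
\[
\|v(t)\|_{L^\infty}=\cO(t^{-\sigma})\quad\Longleftrightarrow\quad I(t)=\cO(t^{-\sigma}).
\]
\end{thm}

For example, a front-like datum equal to $(1+\sin x)q_*(x)$ for large $x$ converges at the full rate $t^{-3/2}$. This follows by repeated integration by parts, since $e^{\gamma_*x}q_*$ is affine up to an exponentially small error. Here $u_0/q_*$ does not even tend to $1$. If instead $v_0=\pm x^{j}e^{-\gamma_*x}$ for large $x$, with $-2<j<1$, then the largest admissible exponent is $\sigma=(1-j)/2$.

In the classical case, Theorem~\ref{thm1}(i) gives the main theorem of \cite{FH19} without smallness or concavity (the extra weight used there in the wake is treated in Section~\ref{sec:nonlinear}). That special case overlaps with \cite{TWW26}. To our knowledge, the following are new: the sharp rate in periodic media, already for $n=1$, which gains a full power of $t$ over \cite{MOZ} under a first moment condition; the profile for large data and in all dimensions; the converse in (iii); and the equivalence in Theorem~\ref{thm2}. On the other hand, we rely on \eqref{hypf} and the maximum principle, so the higher order equations of \cite{AS21} are not covered. Unlike \cite{AS21}, we give no rate for the remainder in (ii).

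Several ingredients come from earlier work. The weight and the sign of $W$ are used in \cite{MOZ}, where $W$ is then discarded, and a nonnegative potential is retained in the one-dimensional argument of \cite{TWW26}. Replacing the wake by a Dirichlet condition is central to the study of the logarithmic delay in periodic media \cite{HNRR16,shabani}. The correctors are those of homogenization theory \cite{BLP}, and the splitting into three time intervals in Proposition~\ref{prop:G} is familiar from killed random walks \cite{DW15}. The integral $I$, with $u_0$ in place of $v_0$, appears in Bramson's formula for the position of the front \cite{bramson83}; see also \cite{AGX,zhang}. Those works address the position and convergence in shape, whereas Theorem~\ref{thm2} concerns the rate.

Section~\ref{sec:prelim} sets up the weighted equation. The Green's function is bounded in Section~\ref{sec:green}, and the large time behavior of the linear flow is found in Section~\ref{sec:asympt}. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:nonlinear} and~\ref{sec:iff}.

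\section{Preliminaries and corrector estimates}\label{sec:prelim}

We use the following results of Aronson \cite{aronson68} for operators $\partial_t-\nabla\cdot(A\nabla)$ with bounded measurable lower order terms. The fundamental solution is continuous for $t>s$. For $0<t-s\leq T$ it is bounded above and below by Gaussians $C^{\pm1}(t-s)^{-n/2}\exp(-C^{\mp1}|x-y|^2/(t-s))$, with $C$ depending on $T$ and on the bounds for the coefficients. Solutions of at most exponential growth in $x$ are unique and satisfy Duhamel's formula. Throughout, $C$ and $c$ are positive constants that may change from line to line.

Set
\[
\omega(t,x)=e^{-\gamma_*z}\varphi(x),\qquad \rho(t,x)=1+z_+ .
\]
By \eqref{tail}, $U$ is comparable to $\rho e^{-\gamma_*z_+}$. We have $0\leq u\leq1$ by comparison. Since $\omega_t=(\cA+r)\omega$, the function $p=v/\omega$ solves
\begin{equation}\label{eqp}
p_t=\cL p-Wp,\qquad \cL p=\cA p+2A\frac{\nabla\omega}{\omega}\cdot\nabla p,\qquad W=r-\int_0^1f_u(x,U+\tau v)\,\md\tau .
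\end{equation}
The coefficients of $\cL$ are periodic and independent of $t$. There are $\mu,L>0$, independent of $u_0$, such that
\begin{equation}\label{W}
0\leq W\leq C\min(1,U+|v|),\qquad W\geq\mu\quad\text{for }z\leq-L .
\end{equation}
The first bounds follow from \eqref{hypf} and $f\in C^2$. For the last, note that $\int_0^1f_u(x,a+\tau(u-a))\,\md\tau$ is uniformly continuous in $(x,a,u)$. At $a=1$ it equals $-f(x,u)/(1-u)\leq0$, so we may take $\mu=\frac12\min r$.

Let $\varphi^*_\xi>0$ be the periodic adjoint eigenfunctions, $(\cA^*+r)(e^{\xi\cdot x}\varphi_\xi^*)=k(\xi)e^{\xi\cdot x}\varphi_\xi^*$, normalized so that $\varphi_\xi\varphi^*_\xi$ has mean one. Put $\nu=\varphi\varphi^*_{\gamma_*\be}$. The formal adjoint of $\cL$ in $L^2(\nu\,\md x)$ is
\[
\cL^*p=\big(e^{\gamma_*\be\cdot x}\varphi^*_{\gamma_*\be}\big)^{-1}(\cA^*+r-\gamma_*c_*)\big(e^{\gamma_*\be\cdot x}\varphi^*_{\gamma_*\be}\,p\big).
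\]
In particular $\cL1=\cL^*1=0$. The next lemma turns slowly varying solutions of a heat equation into approximate solutions of $p_t=\cL p$.

\begin{lem}\label{lem:corr}
The matrix $D$ is positive definite. There are a periodic $C^2$ vector field $\chi$ and a periodic $C^2$ matrix field $\Xi$ with the following property. For smooth $F(t,y)$, set
\[
Y=x-\bw t+\chi(x),\qquad \widehat F(t,x)=F(t,Y)+\Xi(x):\nabla^2F(t,Y).
\]
Then
\begin{equation}\label{twoscale}
\big|(\partial_t-\cL)\widehat F-(F_t-D:\nabla^2F)(t,Y)\big|\leq C\big(|\nabla^3F|+|\nabla^4F|+|\nabla^2F_t|\big)(t,Y).
\end{equation}
The same holds for $\cL^*$, with $-\bw$ in place of $\bw$, the same $D$, and other fields $\chi,\Xi$.
\end{lem}

\begin{proof}
The principal eigenvalue is simple, so $k$ and $\varphi_\xi\in C^2$ are analytic in $\xi$. Define $\chi$ and the symmetric matrix $\Xi$ by $\log(\varphi_{\gamma_*\be-\xi}/\varphi)=\xi\cdot\chi+\xi\cdot\Xi\xi+\cO(|\xi|^3)$. For each $\xi$, the function
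\[
e^{\xi\cdot x+(k(\gamma_*\be-\xi)-k(\gamma_*\be))t}\,\frac{\varphi_{\gamma_*\be-\xi}}{\varphi}=\exp\big(\xi\cdot Y+\xi\cdot(Dt+\Xi)\xi+\cO(|\xi|^3)\big)
\]
solves $p_t=\cL p$. Hence so do its Taylor coefficients $Y_i$ and $\frac12Y_iY_j+D_{ij}t+\Xi_{ij}$. With the periodic functions $a_{ij}=A\nabla Y_i\cdot\nabla Y_j$, this gives
\[
(\partial_t-\cL)[F(t,Y)]=F_t-a_{ij}\partial_{ij}F,\qquad \cL\Xi_{ij}=D_{ij}-a_{ij},
\]
where repeated indices are summed. Consequently
\[
(\partial_t-\cL)\widehat F=F_t-D_{ij}\partial_{ij}F-2(A\nabla\Xi_{ij}\cdot\nabla Y_l)\,\partial_{ijl}F+\Xi_{ij}\big(\partial_{ij}F_t-a_{lm}\partial_{ijlm}F\big),
\]
which proves \eqref{twoscale}. Integrating the equation for $\Xi$ against $\nu$ over a cell yields
\[
\xi\cdot D\xi=\int_{[0,1]^n}A\nabla(\xi\cdot Y)\cdot\nabla(\xi\cdot Y)\,\nu\,\md x .
\]
This is positive for $\xi\ne0$, because $\nabla(\xi\cdot Y)$ has mean $\xi$. For $\cL^*$, start instead from the solutions $e^{\xi\cdot x+(k(\gamma_*\be+\xi)-k(\gamma_*\be))t}\varphi^*_{\gamma_*\be+\xi}/\varphi^*_{\gamma_*\be}$.
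\end{proof}

Since $\omega$ is unbounded as $z\to-\infty$, the wake needs a separate argument. Choose $\epsilon_1\in(0,1/2)$ and $\mu_1,L_0>0$ so that $f_u\leq-\mu_1$ for $u\geq1-2\epsilon_1$, and $U\geq1-\epsilon_1$ for $z\leq-L_0$.

\begin{lem}\label{lem:wake}
Let $u_0$ be front-like, $L'\geq L_0$, $\sigma>0$ and $t_0\geq1$. Suppose that $|v|\leq at^{-\sigma}$ on $\{z=-L'\}$ for $t\geq t_0$. Then there is $T$, depending only on $\delta_0,L',\sigma,t_0$ and an upper bound for $a$, such that
\begin{equation}\label{wake}
|v(t,x)|\leq at^{-\sigma}+\|v(T)\|_{L^\infty}e^{-\mu_1(t-T)},\qquad z\leq-L',\quad t\geq T .
\end{equation}
\end{lem}

\begin{proof}
Take $T_1\geq t_0$ with $aT_1^{-\sigma}\leq\epsilon_1$. Then $u\geq1-2\epsilon_1$ on $\{z=-L'\}$ for $t\geq T_1$. As $f\geq0$, the Gaussian lower bound gives $u(T_1,\cdot)\geq\delta_1$ on $\{z\leq-L'\}$, for some $\delta_1\in(0,1-2\epsilon_1)$. Let $\ell'=\min_xf(x,\ell)$ with $\ell(T_1)=\delta_1$, until the time $T_2$ at which $\ell=1-2\epsilon_1$, and keep $\ell$ constant afterwards. This is a subsolution, so $u\geq1-2\epsilon_1$ for $z\leq-L'$ and $t\geq T_2$. In that region $v_t=\cA v+(r-W)v$ with $r-W\leq-\mu_1$. The right side of \eqref{wake} is a supersolution there for $t\geq T:=\max(T_2,\sigma/\mu_1)$.
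\end{proof}

We also record the behavior of the neutral mode.

\begin{lem}\label{lem:h}
We have $U_t\to0$ uniformly as $z\to-\infty$. The function $h=U_t/\omega$ solves $h_t=\cL h-Vh$ with $V=r-f_u(x,U)$. It satisfies $|h|+|\nabla h|\leq C\rho$, and $h/z\to\gamma_*c_*a_*$ uniformly as $z\to+\infty$.
\end{lem}

\begin{proof}
The front solves the linear equation $U_t=\cA U+(f(x,U)/U)U$, whose coefficients are globally Lipschitz. Take $t_j\in\R$ and $x_j\in\mathbb{Z}^n$, and put $z_j=z(t_j,x_j)$. If $z_j\to-\infty$, then $U(\cdot+t_j,\cdot+x_j)\to1$ locally uniformly. If $z_j\to+\infty$, then $U(\cdot+t_j,\cdot+x_j)/(a_*z_je^{-\gamma_*z_j})\to\omega$ locally uniformly. By Schauder estimates the time derivatives converge as well, which gives both limits. Since $U_t$ is bounded, it follows that $|h|\leq C\rho$. Differentiating \eqref{kpp} in time gives the equation for $h$, and interior estimates then bound $\nabla h$.
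\end{proof}

\section{Estimates on the Green's function $\bG(t,x;s,y)$}\label{sec:green}

In this section and the next, $W$ is any bounded measurable function on $[t_0,\infty)\times\R^n$ that is \emph{absorbing}, meaning that $W\geq0$, and $W\geq\mu$ for $z\leq-L$. We write the solution operator of $p_t=\cL p-Wp$ as
\[
S(t,s)g(x)=\int_{\R^n}\bG(t,x;s,y)g(y)\nu(y)\,\md y .
\]
Then $\bG>0$ and $S(t,s)1\leq1$.

The adjoint $S(t,s)^*$ in $L^2(\nu\,\md x)$ solves $-p_s=\cL^*p-Wp$. In the time variable $s'=-s$ we have $z=(x+\bw s')\cdot\be$. By the last statement of Lemma~\ref{lem:corr}, the adjoint problem therefore has the same structure as the direct one. Lemmas~\ref{lem:barrier} and~\ref{lem:dirichlet} below thus hold for $S^*$ as well, with time reversed.

We fix a smooth cutoff $0\leq\theta(z)\leq1$, equal to $0$ for $z\leq-L-1$ and to $1$ for $z\geq-L$, and we put $d=\be\cdot D\be$.

\begin{lem}\label{lem:barrier}
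There are $\kappa_0\in(0,1]$ and $C>0$, independent of the absorbing potential $W$, such that for $s<t$ and $0<\kappa\leq\kappa_0$,
\[
\int_s^tS(t,\tau)\big[e^{-\kappa z_+(\tau)}\big]\,\md\tau\leq\frac{C}{\kappa^2},\qquad S(t,s)\rho(s)\leq C\rho(t),\qquad S(t,s)1\leq\frac{C\rho(t)}{\sqrt{t-s}} .
\]
\end{lem}

\begin{proof}
Let $F(y)=\kappa^{-1}(1-e^{-\kappa y\cdot\be})$. Then $-D:\nabla^2F=d\kappa e^{-\kappa y\cdot\be}$, and $|\nabla^jF|=\kappa^{j-1}e^{-\kappa y\cdot\be}$ for $j\geq1$. Since $Y\cdot\be-z$ is bounded, Lemma~\ref{lem:corr} shows that on $\{z\geq-L-1\}$, uniformly for small $\kappa$,
\[
(\partial_t-\cL)\widehat F\geq c\kappa e^{-\kappa z_+},\qquad |\nabla\widehat F|+\big|\widehat F-\kappa^{-1}(1-e^{-\kappa z_+})\big|\leq C .
\]
Set $B_\kappa=M+\theta(z)\widehat F$, with $M$ large and independent of $\kappa$. Then $B_\kappa$ is comparable to $\min(\rho,1/\kappa)$. On $\{z\leq-L\}$ we have $(\partial_t-\cL+W)B_\kappa\geq\mu(M-C)-C\geq1$. On $\{z\geq-L\}$ we use $WB_\kappa\geq0$. Thus $(\partial_t-\cL+W)B_\kappa\geq c\kappa e^{-\kappa z_+}$ everywhere, and Duhamel's formula gives
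\begin{equation}\label{duhB}
S(t,s)B_\kappa(s)+c\kappa\int_s^tS(t,\tau)\big[e^{-\kappa z_+(\tau)}\big]\,\md\tau\leq B_\kappa(t).
\end{equation}
The first estimate follows, and so does the second on letting $\kappa\to0$.

For the third, note that $1\leq C(\kappa B_\kappa+e^{-\kappa z_+})$, and that $S(t,s)1\leq S(t,\tau)1$ for $s<\tau<t$. Averaging over $\tau$ and using \eqref{duhB}, we find
\[
S(t,s)1\leq C\Big(\kappa+\frac1{\kappa(t-s)}\Big)B_\kappa(t).
\]
If $t-s\geq\kappa_0^{-2}$, take $\kappa=(t-s)^{-1/2}$. Otherwise use $S(t,s)1\leq1$.
\end{proof}

\begin{prop}\label{prop:G}
There is $C$, independent of the absorbing potential $W$, such that
\[
\bG(t,x;s,y)\leq\frac{C}{(t-s)^{n/2}}\min\Big(1,\frac{\rho(t,x)}{\sqrt{t-s}}\Big)\min\Big(1,\frac{\rho(s,y)}{\sqrt{t-s}}\Big).
\]
\end{prop}

\begin{proof}
We start with Nash's argument \cite{nash}. Since $S^*1\leq1$, the flow contracts $L^1(\nu\,\md x)$. Since $\cL^*1=0$ and $W\geq0$, solutions in $L^2$ satisfy
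\begin{equation}\label{energy}
\frac{\md}{\md t}\int p^2\nu\,\md x\leq-2\int A\nabla p\cdot\nabla p\,\nu\,\md x .
\end{equation}
The inequality $\|p\|_{L^2}^{2+4/n}\leq C\|\nabla p\|_{L^2}^2\|p\|_{L^1}^{4/n}$ then gives $\|S(t,s)\|_{L^1\to L^2}\leq C(t-s)^{-n/4}$. The same holds for $S^*$, so $\bG\leq C(t-s)^{-n/2}$ by duality and composition.

Now let $t_1<t_2$ divide $[s,t]$ into three equal parts. In $S(t,s)=S(t,t_2)S(t_2,t_1)S(t_1,s)$, bound the middle kernel by its supremum. This gives
\[
\bG(t,x;s,y)\leq C(t-s)^{-n/2}\,[S(t,t_2)1](x)\,[S(t_1,s)^*1](y).
\]
Each bracket is at most $1$, and is also bounded by Lemma~\ref{lem:barrier}.
\end{proof}

Let $p(t)=S(t,s)g$, with $\|g\|_\rho:=\int\rho(s)|g|\,\md x<\infty$. Proposition~\ref{prop:G} and the adjoint form of Lemma~\ref{lem:barrier} give
\begin{equation}\label{lin}
|p(t,x)|\leq C\|g\|_\rho\frac{\min(\rho(t,x),\sqrt{t-s})}{(t-s)^N},\qquad \|p(t)\|_{L^1}\leq\frac{C\|g\|_\rho}{\sqrt{t-s}},\qquad \|\rho(t)p(t)\|_{L^1}\leq C\|g\|_\rho .
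\end{equation}

\section{Asymptotics of the linear evolution $S(t,s)$}\label{sec:asympt}

We now assume in addition that $W$ is \emph{localized}, meaning that $W\leq Ke^{-\gamma_*z_+/2}$ for some $K$. Constants may depend on $K$. For a function $F(t,y)$ we write
\[
F^+(t,x)=F(t,x-\bw t)\one_{\{z>0\}} .
\]
The following lemma says that on large scales $W$ acts as a Dirichlet condition on $\{z=0\}$.

\begin{lem}\label{lem:dirichlet}
Let $R\geq1$ and $0<t-s\leq R^2$. Let $F$ be a smooth solution of $F_\tau=D:\nabla^2F$ on $[s,t]\times\R^n$ that vanishes on $\{y\cdot\be=0\}$ and satisfies $|\nabla^jF|\leq\Lambda R^{1-j}$ for $1\leq j\leq4$. Then
\[
\|S(t,s)F^+(s)-F^+(t)\|_{L^\infty}\leq C\Lambda .
\]
\end{lem}

\begin{proof}
We may take $\Lambda=1$, so that $|F|\leq|y\cdot\be|$. The function $\Psi=\theta(z)\widehat F$ satisfies $|\Psi-F^+|\leq C$ and $|\Psi|\leq C\rho$. Let $\kappa=\min(\kappa_0,\gamma_*/4)$. Then
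\[
|(\partial_\tau-\cL+W)\Psi|\leq C\big(R^{-2}+e^{-\kappa z_+}\big).
\]
Indeed, \eqref{twoscale} contributes $CR^{-2}$, the terms containing derivatives of $\theta$ are bounded and supported in $\{z\leq0\}$, and $|W\Psi|\leq C\rho e^{-\gamma_*z_+/2}$. Duhamel's formula, the bound $S1\leq1$ and Lemma~\ref{lem:barrier} give $|S(t,s)\Psi(s)-\Psi(t)|\leq C$. Replacing $\Psi$ by $F^+$ costs another constant.
\end{proof}

The dipole solution of the homogenized equation is
\[
\Phi(t,y)=c_D\,t^{-N}(y\cdot\be)\,\Gamma(y/\sqrt t),\qquad c_D=\frac{1}{d\,(4\pi)^{n/2}\sqrt{\det D}} .
\]
It is a multiple of the derivative of the heat kernel in the direction $D\be$.

\begin{prop}\label{prop:dipole}
Let $W$ be absorbing and localized for $t\geq1$, and let $p(t)=S(t,1)g$ with $\|g\|_\rho<\infty$. Then $m(t)=\int z_+p(t)\nu\,\md x$ has a limit $m$ as $t\to\infty$, and
\begin{equation}\label{dipole}
|p(t,x)-m\Phi^+(t,x)|\leq t^{-N}\big(C\|g\|_\rho+o(1)\rho(t,x)\big)
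\end{equation}
uniformly in $x$. If $g\geq0$, then
\begin{equation}\label{mlower}
m\geq\int\big(z(1,x)-C_K\big)_+\,g\,\nu\,\md x,
\end{equation}
where $C_K\geq0$ is independent of $g$ and depends on $W$ only through $K$.
\end{prop}

\begin{proof}
We may assume $\|g\|_\rho=1$.

\emph{Step 1: the moment.} The adjoint form of Lemma~\ref{lem:dirichlet} applies to $F=y\cdot\be$ with any $R$. It gives
\[
|m(t)-m(s)|\leq C_K\int|p(s)|\nu\,\md x,\qquad 1\leq s<t .
\]
By \eqref{lin} the limit $m$ exists. It is a linear, order preserving functional of $g$. For $g\geq0$, the last inequality with $s=1$, applied to the smaller datum $g\one_{\{z>C_K\}}$, gives \eqref{mlower}.

\emph{Step 2: weak convergence.} Define
\[
P_s(\eta)=s^{(n+1)/2}p(s,\bw s+\sqrt s\,\eta),\qquad \nu_s(\eta)=\nu(\bw s+\sqrt s\,\eta).
\]
We claim that
\begin{equation}\label{weak}
\int P_s\,\phi\,\nu_s\,\md\eta\underset{s\to\infty}{\longrightarrow}m\int\Phi(1,\eta)\phi(\eta)\,\md\eta,
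\end{equation}
uniformly over $\phi\in C_c^\infty(\{\eta\cdot\be>0\})$ with $\|\phi\|_{C^4}\leq1$.

The reflection $\cR\eta=\eta-2d^{-1}(\eta\cdot\be)D\be$ fixes $\{\eta\cdot\be=0\}$, exchanges its two sides, and preserves $\Gamma$. Let $H$ solve $H_\tau=D:\nabla^2H$ with $H(0)=\phi-\phi\circ\cR$. Then $H$ vanishes on the hyperplane, and $\|H(\tau)\|_{C^4}\leq C$. From
\[
H(1,\eta)=d\,c_D\int\big(\Gamma(\eta-\eta')-\Gamma(\eta-\cR\eta')\big)\phi(\eta')\,\md\eta'
\]
we compute $\be\cdot\nabla H(1,0)=\int\Phi(1,\cdot)\phi$.

Fix $T\geq2$. For $s>T$, apply the adjoint form of Lemma~\ref{lem:dirichlet} on $[T,s]$, with $R=\sqrt s$, to the backward solution $F(\tau,y)=\sqrt s\,H(1-\tau/s,y/\sqrt s)$. We obtain
\[
\Big|\int P_s\,\phi\,\nu_s\,\md\eta-\int p(T)F^+(T)\,\nu\,\md x\Big|\leq C\|p(T)\|_{L^1}\leq CT^{-1/2}.
\]
Since $H$ vanishes on the hyperplane and $\nabla H$, $\nabla^2H$, $\nabla H_\tau$ are bounded,
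\[
\big|F^+(T,x)-z_+\,\be\cdot\nabla H(1,0)\big|\leq Cz_+\min\Big(1,\frac Ts+\frac{|x-\bw T|}{\sqrt s}\Big).
\]
Let $s\to\infty$, using dominated convergence and the last bound in \eqref{lin}. Then let $T\to\infty$. This proves \eqref{weak}.

\emph{Step 3: strong convergence.} For $s\geq2$, \eqref{lin} gives
\begin{equation}\label{Pbounds}
|P_s(\eta)|\leq C\big(s^{-1/2}+(\eta\cdot\be)_+\big),\qquad \|P_s\|_{L^1}\leq C,\qquad \|p(s)\|_{L^2}^2\leq Cs^{-N}.
\end{equation}
By \eqref{energy}, for each $t\geq8$ there is $s=s(t)\in[t/4,t/2]$ with $\|\nabla p(s)\|^2_{L^2}\leq Ct^{-N-1}$, that is, $\|\nabla P_s\|_{L^2}\leq C$. At these times $Z_s=P_s-m\Phi(1,\cdot)\one_{\{\eta\cdot\be>0\}}$ is bounded in $H^1\cap L^1$. If $\zeta_\delta$ is a standard mollifier of radius $\delta\leq1$, it follows that
\[
\|Z_s\|_{L^2}\leq\|Z_s-\zeta_\delta*Z_s\|_{L^2}+\|\zeta_\delta*Z_s\|_{L^2}\leq C\delta+C\|\zeta_\delta*Z_s\|_{L^\infty}^{1/2}.
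\]
If $\eta_0\cdot\be\leq2\delta$, then $|\zeta_\delta*Z_s(\eta_0)|\leq C(\delta+s^{-1/2})$ by \eqref{Pbounds}. If $\eta_0\cdot\be>2\delta$, we use \eqref{weak} for a fixed multiple of $\phi=\zeta_\delta(\eta_0-\cdot)$. The factor $\nu_s$ can be removed there, because $\nu-1$ is the divergence of a bounded periodic field and so
\[
\Big|\int(\nu_s-1)P_s\phi\,\md\eta\Big|\leq Cs^{-1/2}\|\nabla(P_s\phi)\|_{L^1}\leq C_\delta s^{-1/2}.
\]
Hence $\zeta_\delta*Z_s(\eta_0)\to0$ uniformly for such $\eta_0$. Altogether $\limsup\|Z_{s(t)}\|_{L^2}\leq C\sqrt\delta$ for every $\delta$, so $\|Z_{s(t)}\|_{L^2}\to0$.

\emph{Step 4: pointwise convergence.} With $s=s(t)$, write
\[
p(t)=mS(t,s)\Phi^+(s)+S(t,s)\big[p(s)-m\Phi^+(s)\big].
\]
Lemma~\ref{lem:dirichlet}, with $R=\sqrt t$ and $\Lambda=Ct^{-N}$, shows that the first term is $m\Phi^+(t)+\cO(t^{-N})$. For the second, Lemma~\ref{lem:barrier} and Proposition~\ref{prop:G} give
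\[
\|\bG(t,x;s,\cdot)\|_{L^2}^2\leq\|\bG(t,x;s,\cdot)\|_{L^1}\|\bG(t,x;s,\cdot)\|_{L^\infty}\leq C\rho(t,x)^2t^{-N}.
\]
Since $\|p(s)-m\Phi^+(s)\|_{L^2}=s^{-N/2}\|Z_s\|_{L^2}$, the Cauchy--Schwarz inequality yields \eqref{dipole}.
\end{proof}

\section{Global stability: Proof of Theorem~\ref{thm1}}\label{sec:nonlinear}

We return to the potential $W$ of \eqref{eqp}, which is absorbing by \eqref{W}. Since $|p|\leq Ce^{\gamma_*z}$, uniqueness gives $p(t)=S(t,0)p(0)$.

\paragraph{Part (i).} By \eqref{lin}, $|p|\leq C\cM\rho\,t^{-N}$. On $\{z\geq-L_0\}$ we have $\rho\omega\leq CU$, so $|v|\leq C\cM t^{-N}U$ there. On $\{z\leq-L_0\}$, where $U\geq1/2$, we apply Lemma~\ref{lem:wake} with $\sigma=N$, together with the bound $\|v(t)\|_{L^\infty}\leq e^{Ct}\|v_0\|_{L^\infty}$ for $t\leq T$. This proves (i).

In the classical case, \cite{FH19} also keeps track of a weight $e^{\beta z}$ in the wake, where $\beta>0$ and $\beta^2+c_*\beta<-f'(1)$. To recover it, decrease $\epsilon_1$ so that one can take $\mu_1>\beta^2+c_*\beta$. Then $t^{-3/2}e^{\beta z}$ is a supersolution for large $t$ in the last step of Lemma~\ref{lem:wake}. On bounded time intervals, the weighted supremum norm of \cite{FH19} grows by at most a constant factor, by the maximum principle.

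\paragraph{Part (ii).} By \eqref{lin}, $p$ is bounded for $t\geq1$, so \eqref{W} shows that $W$ is localized there. We apply Proposition~\ref{prop:dipole} to $g=p(1)$ and set
\[
\alpha=\frac{c_D\,m}{\gamma_*c_*a_*},\qquad \psi(t,x)=t^{-N}\Gamma\Big(\frac{x-\bw t}{\sqrt t}\Big),\qquad E=p-\alpha\psi h .
\]
Let $\epsilon>0$. Since $\Phi^+=c_Dz_+\psi$, estimate \eqref{dipole} and Lemma~\ref{lem:h} give
\[
|E|\leq t^{-N}(\epsilon\rho+C_\epsilon)\qquad\text{for large }t .
\]
To remove $C_\epsilon$, we compute
\[
(\partial_t-\cL+W)E=-\alpha\big[h(\partial_t-\cL)\psi-2A\nabla\psi\cdot\nabla h+(W-V)\psi h\big].
\]
Here $|\psi_t|+|\nabla\psi|+|\nabla^2\psi|\leq Ct^{-N-1/2}$, and $|W-V|\leq C|v|\leq Ct^{-N}$ by (i). The right side is therefore $\cO(\rho\,t^{-N-1/2})$. For fixed $T$ and large $t$, Duhamel's formula on $[t-T,t]$ and Lemma~\ref{lem:barrier} yield
\[
|E(t,x)|\leq C\rho\,t^{-N}\big(\epsilon+C_\epsilon T^{-1/2}+Tt^{-1/2}\big).
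\]
Let $t\to\infty$, then $T\to\infty$, then $\epsilon\to0$. We obtain $t^N\|E/\rho\|_{L^\infty}\to0$. This is the assertion of (ii) on every set $\{z\geq-L'\}$.

For $L'\geq L_0$, Lemma~\ref{lem:wake} now gives
\[
\limsup_{t\to\infty}\ \sup_{z\leq-L'}t^N|v-\alpha\psi U_t|\leq2|\alpha|\sup_{z\leq-L'}|U_t| .
\]
The right side tends to $0$ as $L'\to\infty$, which completes the proof of (ii).

\paragraph{Part (iii).} By Lemma~\ref{lem:h} there is $z_0$ such that $U_t\geq c>0$ on $\{z=z_0\}$. If $\cM<\infty$, evaluating (ii) at $x=\bw t+z_0\be$ gives
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^N\|v(t)\|_{L^\infty}\geq c|m|,
\end{equation}
with $c$ independent of $u_0$. If $v_0$ has one sign and $\cM>0$, then $p(1)$ has that sign strictly. So $m\neq0$ by \eqref{mlower}, applied to $\pm p(1)$.

Now let $v_0$ have one sign, with a divergent integral over $\{x\cdot\be>0\}$. For $j\geq1$, let $u_j$ solve \eqref{kpp} for $t>1$ with
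\[
u_j(1)=U(1)\pm\omega(1)\min(1,|p(1)|)\one_{\{|x|\leq j\}},
\]
where the sign is that of $v_0$. By comparison $u_j$ lies between $U$ and $u$. The preceding arguments apply to $u_j$, with initial time $1$. Moreover $|u_j-U|\leq\omega$, because $S1\leq1$. The corresponding potentials are thus localized with one constant $K$ for all $j$. Using \eqref{mlower} and \eqref{lower} for $u_j$ and letting $j\to\infty$, we get
\begin{equation}\label{diverge}
\liminf_{t\to\infty}t^N\|v(t)\|_{L^\infty}\geq c\int\big(z(1,x)-C_K\big)_+\min(1,|p(1,x)|)\,\md x .
\end{equation}

It remains to see that this integral is infinite. For each unit lattice cube $Q$ meeting $\{x\cdot\be>0\}$, put $a_Q=\int_Q|p(0)|$ and $\rho_Q=\sup_Q\rho(0,\cdot)\geq1$. By assumption $\sum\rho_Qa_Q=\infty$. Hence $\sum\rho_Q\min(1,a_Q)=\infty$, whether or not infinitely many $a_Q$ exceed $1$. Fix $\ell$ so large that $z(1,\cdot)-C_K\geq\rho_Q$ on $Q+\ell\be$ for all these cubes. The Gaussian lower bound gives $|p(1)|\geq ca_Q$ on $Q+\ell\be$. Summing over $Q$ shows that the right side of \eqref{diverge} is infinite. \qed

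\section{Necessary and sufficient conditions: Proof of Theorem~\ref{thm2}}\label{sec:iff}

In the classical case we pass to the moving frame and write $x$ for $z$. Then $\varphi=\nu=1$, $p=e^{\gamma_*x}v$, and $p_t=p_{xx}-Wp$. We write $p_0=p(0)$. Proposition~\ref{prop:G} implies
\begin{equation}\label{G1}
\bG(t,x;s,y)\leq C(1+y_+)\,\cK(t-s,x),\qquad \cK(\tau,x):=\min\big(\tau^{-1/2},(1+x_+)\tau^{-3/2}\big).
\end{equation}
For $0<\sigma\leq3/2$ and $1\leq T\leq t/2$, we have
\begin{equation}\label{conv}
\int_T^t\cK(t-s,x)s^{-\sigma}\,\md s\leq Ct^{-\sigma}\Big(\sqrt{1+x_+}+\frac{1+x_+}{\sqrt T}\Big).
\end{equation}
To see this, use $\int_0^\infty\cK\,\md\tau=4\sqrt{1+x_+}$ on $[t/2,t]$, and $t^{-3/2}s^{-\sigma}\leq t^{-\sigma}s^{-3/2}$ on $[T,t/2]$. The Dirichlet heat kernel $\bG_0$ of the half-line satisfies
\begin{equation}\label{G0}
\frac{xy}{2\sqrt\pi\,t^{3/2}}e^{-(x^2+y^2)/4t}\leq\bG_0(t,x,y)\leq\frac{xy}{2\sqrt\pi\,t^{3/2}}e^{-(x-y)^2/4t}.
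\end{equation}

No decay of $u_0$ has been assumed. We first show that either side of the equivalence forces some.

\begin{lem}\label{lem:growth}
If $I(t)=\cO(1)$ or $\|v(t)\|_{L^\infty}\to0$ as $t\to\infty$, then
\begin{equation}\label{growth}
\int_0^R|p_0(y)|\,\md y\leq CR^2,\qquad R\geq1 .
\end{equation}
\end{lem}

\begin{proof}
For $y\geq0$ we have $e^{\gamma_*y}q_*\leq C(1+y)$ and $u_0\geq0$, so $|p_0|\leq p_0+C(1+y)$. Therefore $\int_0^Ry|p_0|\,\md y\leq CR^3(1+|I(R^2)|)$. If $I$ is bounded at infinity, summing over dyadic intervals gives \eqref{growth}.

Suppose now that $\|v(t)\|_{L^\infty}\to0$. Choose $C_0$ with $f(u)\geq f'(0)u-C_0u^2$. For $X>0$ to be fixed below, the function $w(t,y)=e^{\gamma_*y}u(1+t,X+y)\geq0$ satisfies
\[
w_t\geq w_{yy}-C_0e^{-\gamma_*y}w^2 .
\]
By the Gaussian lower bound there is $c_X>0$ such that, for every integer $j\geq0$,
\[
w(0,\cdot)\geq c_X\int_{X+j}^{X+j+1}e^{\gamma_*y}u_0\,\md y\qquad\text{on }[j,j+1].
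\]
Suppose that an integer $\ell\geq1$ satisfies
\begin{equation}\label{bad}
c_X\int_{X+\ell}^{X+2\ell}e^{\gamma_*y}u_0\,\md y\geq\ell^2 .
\end{equation}
Then there is a function $0\leq H_0\leq w(0,\cdot)$, supported in $[\ell,2\ell]$ and constant between consecutive integers, with integral $\ell^2$. In particular $H_0\leq\ell^2$. Its Dirichlet heat evolution $H$ satisfies $H\leq\ell^2$, and \eqref{G0} gives $H\leq Cy$ for $y\leq\ell/2$. Together with the lower bound in \eqref{G0}, this shows that
\[
H(t,y)\leq C_1(1+y)^2\quad\text{for }t,y\geq0,\qquad H(\ell^2,y)\geq c_1y\quad\text{for }0\leq y\leq\ell,
\]
with absolute constants $C_1,c_1$.

Let $\underline w=\delta(H-1+e^{-\gamma_*y/2})$. For a small $\delta\in(0,1]$, independent of $X$ and $\ell$,
\[
\underline w_t-\underline w_{yy}=-\tfrac14\delta\gamma_*^2e^{-\gamma_*y/2}\leq-C_0e^{-\gamma_*y}\underline w^2,\qquad y>0 .
\]
So $\underline w-w$ is a subsolution of the heat equation wherever it is positive. It is bounded above, and nonpositive at $t=0$ and at $y=0$. Hence $w\geq\underline w$. With $y_0=2/c_1$ and $\ell\geq y_0$, we conclude that
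\[
u(1+\ell^2,X+y_0)\geq\delta e^{-\gamma_*y_0}.
\]
Fix $X$ so that $q_*(X+y_0)\leq\frac12\delta e^{-\gamma_*y_0}$. Since $\|v(t)\|_{L^\infty}\to0$, inequality \eqref{bad} holds for only finitely many $\ell$. A dyadic sum gives $\int_0^Re^{\gamma_*y}u_0\,\md y\leq CR^2$, and \eqref{growth} follows.
\end{proof}

\begin{lem}\label{lem:inner}
Assume \eqref{growth}. Then $I'=\cO(t^{-1})$ and $I''=\cO(t^{-2})$. If moreover $I'=\cO(t^{-\sigma})$ with $0<\sigma\leq3/2$, then for $t\geq2$ and $x\in\R$,
\begin{equation}\label{inner}
|p(t,x)-x_+I(t)|\leq C(1+x_+)^7t^{-\sigma}+C\int_1^t\cK(t-s,x)|I(s)|\,\md s .
\end{equation}
\end{lem}

\begin{proof}
Let $P$ and $\overline P$ be the Dirichlet heat evolutions on $x>0$ of $p_0$ and $|p_0|$. By odd reflection and \eqref{growth},
\begin{equation}\label{Pder}
|\partial_x^jP|+|\partial_x^j\overline P|\leq C_j\,t^{-(j+1)/2}(1+x+\sqrt t)^2,\qquad t>0,\quad x\geq0,\quad j\geq0 .
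\end{equation}
At $x=0$ the even derivatives of $P$ vanish, while $\partial_xP=I$, $\partial_x^3P=I'$ and $\partial_x^5P=I''$. This gives the bounds on $I'$ and $I''$. If $I'=\cO(t^{-\sigma})$, Taylor's formula also gives
\begin{equation}\label{taylor}
|P(t,x)-xI(t)|\leq\tfrac16x^3|I'(t)|+C(1+x)^7t^{-2}\leq C(1+x)^7t^{-\sigma},\qquad t\geq1 .
\end{equation}

Next we bound $W$. The function $|p|$ is a subsolution of the heat equation and $|p(t,0)|\leq1$, so $|p|\leq1+\overline P$ for $x\geq0$. Use \eqref{Pder} with $j=0$ for $t\leq1$, and with $j=1$ for $t\geq1$. This gives $|p|\leq C\max(1,t^{-1/2})(1+x)^3$, and then by \eqref{W}
\begin{equation}\label{W1}
W\leq C\big(q_*+e^{-\gamma_*x}|p|\big)^{1/2}\leq C\max(1,t^{-1/4})e^{-\gamma_*x/3},\qquad x\geq0 .
\end{equation}

Extend $P$ by zero to $x<0$. Then $(\partial_t-\partial_x^2+W)(p-P)=I(t)\delta_{x=0}-WP$ in the weak sense, and hence
\begin{align*}
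(p-P)(t,x)={}&\int_{-\infty}^0\bG(t,x;0,y)p_0(y)\,\md y\\
&+\int_0^t\Big(\bG(t,x;s,0)I(s)-\int_0^\infty\bG(t,x;s,y)(WP)(s,y)\,\md y\Big)\md s .
\end{align*}
Since $|p_0|\leq e^{\gamma_*y}$, the first integral is at most $C(1+x_+)t^{-3/2}$ in absolute value, and $|I(s)|\leq Cs^{-1/2}$ for $s\leq1$. By \eqref{Pder}--\eqref{W1},
\[
|I(s)|+\int_0^\infty(1+y)\,|WP|(s,y)\,\md y\leq
\begin{cases}Cs^{-3/4},&s\leq1,\\ C\big(|I(s)|+s^{-\sigma}\big),&s\geq1.\end{cases}
\]
Now \eqref{inner} follows from \eqref{G1}, \eqref{conv} with $T=1$, and \eqref{taylor}.
\end{proof}

We can now conclude. In both directions \eqref{growth} holds, by Lemma~\ref{lem:growth}. We will also use the implication
\begin{equation}\label{landau}
I=\cO(t^{-1})\quad\Longrightarrow\quad I'=\cO(t^{-3/2}),
\end{equation}
which follows from $|I'(t)|\leq t^{-1/2}|I(t+\sqrt t)-I(t)|+\sqrt t\,\sup_{s\geq t}|I''(s)|$.

\paragraph{Sufficiency.} Let $I=\cO(t^{-\sigma})$. Then $I'=\cO(t^{-\sigma})$, by Lemma~\ref{lem:inner} if $\sigma\leq1$ and by \eqref{landau} otherwise. Estimates \eqref{inner} and \eqref{conv} give $|p|\leq C(1+x_+)^7t^{-\sigma}$ for $t\geq2$. Thus $|v|\leq Ct^{-\sigma}$ for $x\geq-L_0$, and Lemma~\ref{lem:wake} extends this bound to the whole line.

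\paragraph{Necessity.} Let $\|v(t)\|_{L^\infty}=\cO(t^{-\sigma})$, and suppose for the moment that $I'=\cO(t^{-\sigma})$. Define
\[
\Theta(t)=\sup_{1\leq s\leq t}s^\sigma|I(s)| .
\]
We evaluate \eqref{inner} at $x=X\geq1$, for $t\geq2X$. We have $|p(t,X)|\leq C_Xt^{-\sigma}$, and the integral over $[1,X]$ is at most $C_Xt^{-3/2}$. On $[X,t]$ we use \eqref{conv} with $T=X$. This gives
\[
X\,t^\sigma|I(t)|\leq C_X+C\sqrt X\,\Theta(t),
\]
with $C$ independent of $X$. Fix $X\geq4C^2$. Then $\Theta(t)\leq\Theta(2X)+C_X+\frac12\Theta(t)$, so $\Theta$ is bounded and $I=\cO(t^{-\sigma})$.

For $\sigma\leq1$ the assumption on $I'$ holds by Lemma~\ref{lem:inner}. For $\sigma>1$, the case $\sigma=1$ gives $I=\cO(t^{-1})$, and the assumption then holds by \eqref{landau}. \qed

\end{document}
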